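\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\discrep}{\operatorname{discrep}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Picard numbers of terminal Fano varieties
containing a divisor of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Lefschetz defect of $\Q$-factorial terminal Fano
varieties is unbounded. In our examples the minimal discrepancy is
arbitrarily close to $1$, the smooth locus contains a divisor
$\PP^{n-1}$, and the Picard number grows linearly with the dimension $n$.
The threshold is exact: if the minimal discrepancy equals $1$ and
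$n\geq 3$, a divisor of Picard number one forces $\rho\leq 3$, whatever
the Gorenstein index.
\end{abstract}

\section{Introduction}

By a Fano variety we mean a normal complex projective variety $X$ such
that $-K_X$ is $\Q$-Cartier and ample. For a prime divisor $D\subset X$,
let $N_1(D,X)$ be the subspace of $N_1(X)$ spanned by the curves in $D$,
and put
$$
\delta(D):=\rho(X)-\dim N_1(D,X).
$$
The maximum of $\delta(D)$ over all $D$ is the {\it Lefschetz defect}
of $X$.

For smooth $X$, these numbers have bounds which do not depend on
$n=\dim X$. Tsukioka \cite{Ts} proved that $\rho(X)\leq 3$ if $n\geq 3$
and some $D$ has Picard number one. Casagrande \cite{C2} proved that
$\delta(D)\leq 8$ always holds, and that $\delta(D)\leq 1$ if the
pseudo-index is greater than $1$ (see \cite{C3} for recent developments).
Della Noce \cite{DN} extended the bound $8$ to $\Q$-factorial Gorenstein
canonical Fano varieties with finitely many non-terminal points, and
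Montero \cite{Mo} studied divisors of Picard number one in the same class.

The natural singularities for Mori theory are the $\Q$-factorial terminal
ones, with no Gorenstein condition. As far as we know, it was open
whether the Lefschetz defect remains bounded for this class. We answer
this in the negative, and we find the exact value of the minimal
discrepancy at which the bound $\rho(X)\leq 3$ breaks down.

Let $\discrep(X)$ be the infimum of the discrepancies $a(F,X)$ of the
exceptional divisors $F$ over $X$. It is at most $1$, and it is positive
exactly when $X$ is terminal. The value $1$ is taken by Gorenstein
terminal varieties, but also by varieties of any Gorenstein index $r$,
for instance those whose singularities are points of type
$\frac1r(1,\dots,1)$ in dimension $n\geq 2r$.

\begin{theo}\label{main}
Let $n\geq 3$.
\begin{enumerate}
\item Let $0\leq a<1$ and let $d$ be an integer with $0<d<n$. There is an
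$n$-dimensional $\Q$-factorial toric Fano variety $X$ with
$\discrep(X)>a$, whose smooth locus contains a divisor
$E\simeq\PP^{n-1}$ with normal bundle $\OO_{\PP^{n-1}}(-d)$, such that
$$
\rho(X)\geq \frac{n+d}{2}-\frac{2a}{1-a}.
$$
If $n-d$ is even, we may also require $-K_X\sim 2A$ for a Weil
divisor $A$.
\item Let $X$ be any $n$-dimensional $\Q$-factorial Fano variety with
$\discrep(X)=1$, and let $D\subset X$ be a prime divisor.
\begin{enumerate}
\item If $\dim N_1(D,X)=1$, then $\rho(X)\leq 3$.
\item If $-K_X\sim_{\Q}qA$ for an integral Weil divisor $A$ and a
rational number $q>1$, then $\delta(D)\leq 1$.
\end{enumerate}
\end{enumerate}
\end{theo}

In part 1 we have $\delta(E)=\rho(X)-1$. So, for any $a<1$, the
condition $\discrep(X)>a$ gives no bound independent of $n$ in either
2-(a) or 2-(b). By contrast, the Fano {\it manifolds} containing such a
divisor $E$ form a short list (\cite{BCW} for $d=1$, \cite{Ts} in
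general).

The examples come from a $\PP^1$-bundle over $\PP^{n-1}$ by extracting
divisors over a flag of linear subspaces in the section disjoint from
$E$. For 2-(a) we use the two successive extremal contractions of
\cite{Ts}, and for 2-(b) the minimal model program for $-D$ used in
\cite{C2} and \cite{DN}. In those papers the integrality of the
anti-canonical degree of curves is essential. Here it is replaced by a
comparison of discrepancies.

We do not prove $\delta(D)\leq 8$ for every $D$ under the assumption
$\discrep(X)=1$. The last section treats this question for invariant
divisors of toric varieties.

\section{Preliminary results}

In this section $X$ is a $\Q$-factorial projective variety of dimension
$n\geq 3$ with $\discrep(X)=1$. In Lemmas \ref{noflip} and \ref{div},
$\varphi:X\to Z$ is the contraction of a $K_X$-negative extremal ray. We
assume that it is birational and that its fibers have dimension at
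most~$1$.

The first lemma rests on the observation behind Shokurov's notion of
difficulty \cite{Sh}. For the Gorenstein case compare \cite{Is} and
\cite{DN}.

\begin{lem}\label{noflip}
The contraction $\varphi$ is divisorial.
\end{lem}

\begin{proof}
Suppose that $\varphi$ is small. The flip $\varphi^+:X^+\to Z$ exists by
\cite[Corollary 1.4.1]{BCHM}, and $X^+$ is $\Q$-factorial and terminal.
The images of $\Exc(\varphi)$ and $\Exc(\varphi^+)$ in $Z$ coincide,
since both are the locus where $K_Z$ is not $\Q$-Cartier. Fix a point $z$
of this locus.

Let $H_1,H_2$ be general members of a very ample linear system on $X$.
As $\varphi^{-1}(z)$ is a curve, the open set
$U:=Z\setminus\varphi(H_1\cap H_2)$ contains $z$. For some $\lambda>0$
the divisor $H_i+\lambda K_X$ is $\Q$-linearly equivalent to a pull-back
from $Z$. Hence the strict transform $H_i^+\subset X^+$ is negative on
the curves contracted by $\varphi^+$, and so contains them. Outside the
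exceptional loci $X$ and $X^+$ are isomorphic. Therefore, over $U$,
$$
H_1^+\cap H_2^+=\Exc(\varphi^+)\neq\emptyset .
$$
The left-hand side is an intersection of two $\Q$-Cartier divisors, so
$\Exc(\varphi^+)$ has a component $T$ of codimension $2$.

The terminal variety $X^+$ is smooth at the generic point of $T$.
Blowing up $T$ thus gives a divisor $F$ with $a(F,X^+)=1$. This divisor
is exceptional over $X$, and $a(F,X)<a(F,X^+)$ by
\cite[Lemma 3.38]{KM}. This contradicts $\discrep(X)=1$.
\end{proof}

\begin{lem}\label{div}
Let $F:=\Exc(\varphi)$ and $W:=\varphi(F)$, so that $\dim W=n-2$.
\begin{enumerate}
\item A general fiber $f$ of $F\to W$ lies in the smooth locus of $X$ and
satisfies $-K_X\cdot f=1$.
\item We have $K_X=\varphi^*K_Z+F$, and $Z$ is $\Q$-factorial with
$\discrep(Z)=1$.
\item Every irreducible curve $C$ contracted by $\varphi$ satisfies
$-K_X\cdot C\leq 1$.
\end{enumerate}
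\end{lem}

\begin{proof}
The variety $Z$ is $\Q$-factorial by \cite[Proposition 3.36]{KM}. Cut $Z$
by $n-2$ general hyperplanes and let $S\subset X$ be the inverse image.
The singular locus of $X$ has dimension at most $n-3$, so $S$ is a smooth
surface in the smooth locus of $X$. The curves of $S$ contracted by
$\varphi$ are $K_S$-negative and have negative definite intersection
matrix. Hence they are disjoint $(-1)$-curves. They are general fibers
of $F\to W$, and their sum is $F_{|S}$. So $K_X\cdot f=F\cdot f=-1$,
which gives (1) and $K_X=\varphi^*K_Z+F$. It follows that $a(F,Z)=1$ and
that $a(G,Z)\geq a(G,X)$ for every divisor $G$ over $X$. This
proves (2).

For (3), let $W^0\subset W$ be a dense open set over which the fibers are
as in (1). We may assume $\varphi(C)\notin W^0$. Take a point $x\in C$
lying on no other component of the fiber. Let $B$ be the normalization of
an irreducible curve in $F$ which passes through $x$ and meets
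$\varphi^{-1}(W^0)$. The fibers of $\varphi$ through the general points
of $B$ form a family of curves. Its closure in $B\times X$ is flat over
$B$ and contains the graph of $B\to X$. Over a point of $B$ mapping to
$x$, we obtain an effective $1$-cycle of anti-canonical degree $1$,
supported in the fiber through $x$ and containing $x$. This cycle
contains $C$, and all its components have positive degree.
\end{proof}

\begin{lem}\label{gor}
The closed set $\Sigma\subset X$ where $K_X$ is not Cartier has dimension
at most $n-4$. It is empty if $n=3$.
\end{lem}

\begin{proof}
Let $Y$ be the intersection of $n-3$ general hyperplane sections of $X$.
Then $\discrep(Y)=1$ by \cite[Lemma 5.17]{KM}. By Kawamata \cite{Ka},
over a terminal threefold point of index $r>1$ there is a divisor of
discrepancy $1/r$. Hence $Y$ is Gorenstein. As $Y$ is locally cut out by
a regular sequence, $X$ is Gorenstein along $Y$. So $\Sigma$ misses $Y$,
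and the assertion follows.
\end{proof}

We shall also use the following remark, valid on any $\Q$-factorial
projective variety.

\begin{quote}
$(*)$ Let $\varphi$ be the contraction of an extremal ray $R$, and let
$D$ be a prime divisor with $D\cdot R>0$. Then $D$ meets every curve
contracted by $\varphi$. If moreover $\varphi_{|D}$ is finite, all fibers
of $\varphi$ have dimension at most $1$.
\end{quote}

Indeed, a surface in a fiber would meet $D$ in dimension at least $1$.

\section{Proof of Theorem \ref{main}}

We treat parts 1, 2-(a) and 2-(b) in three propositions.

We begin with the examples, referring to \cite{CLS} for toric geometry.
Let $N\simeq\Z^n$ be the lattice generated by $e_1,\dots,e_n,v$ with the
single relation
$$
e_1+\dots+e_n=dv .
$$
Fix $p\in\{1,2\}$ and a set $J$ of integers $j$ satisfying
\begin{equation}\label{range}
p\leq j\leq \frac{n+d+1-p}{2}.
\end{equation}
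In particular $j\leq n-1$. For $j\in J$ put
$$
t_j:=j+p-1,\qquad w_j:=e_1+\dots+e_j-t_jv .
$$
Let $V$ consist of the primitive vectors $e_1,\dots,e_n$, $v$, $-v$ and
$w_j$ ($j\in J$), and define
$$
P:=\{u\in N_{\R}^*\ :\ \langle u,z\rangle\geq -1
\text{ for all } z\in V\}.
$$

\begin{prop}\label{example}
The toric variety $X$ defined by the normal fan of $P$ is a
$\Q$-factorial terminal Fano variety with $\rho(X)=|J|+2$. The number
$\discrep(X)$ is the minimum of $1$ and of the numbers $1-p/t_j$ with
$j\in J$, $j\geq 2$. The divisor $E$ corresponding to $v$ lies in the
smooth locus, is isomorphic to $\PP^{n-1}$, and has normal bundle
$\OO_{\PP^{n-1}}(-d)$. If $p=2$ and $n-d$ is even, the class of $-K_X$ is
divisible by $2$.
\end{prop}

\begin{proof}
Put $x_i:=1+\langle u,e_i\rangle$ and $s:=1+\langle u,v\rangle$. Then $P$
is given by
$$
x_i\geq 0,\qquad 0\leq s\leq 2,\qquad x_1+\dots+x_n=n-d+ds,
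$$
$$
x_1+\dots+x_j\geq t_js-p\qquad (j\in J).
$$
It is a polytope with $u=0$ in its interior. We have
\begin{equation}\label{room}
t_js-p<n-d+ds\qquad (j\in J,\ 0\leq s\leq 2),
\end{equation}
because this is clear for $s=0$ and follows from (\ref{range}) for $s=2$.

Say that $z\in V$ is {\it active} at $u\in P$ if
$\langle u,z\rangle=-1$. Let $\sigma_j$ be the cone spanned by
$e_1,\dots,e_j,w_j$ in the lattice with basis $e_1,\dots,e_j,v$.

\medskip

{\sc Claim.} {\it The vectors active at a point of $P$ are linearly
independent. The cone which they span is either smooth, or the product of
some $\sigma_j$ and a smooth cone.}

\medskip

{\it Proof:} Let $j_1<\dots<j_r$ be the indices of the active $w_j$.
There is an index $i_0$, larger than all of these, with $x_{i_0}>0$. This
follows from (\ref{room}) if $r\geq 1$, and from $n-d+ds>0$ if $r=0$.
The vectors $v$ and $e_i$ ($i\neq i_0$) form a basis of $N$. Since $v$
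and $-v$ are never both active, this settles the case $r=0$.

Let $r\geq 1$. Then $t_{j_1}s\geq p$, so $s>0$. For $2\leq l\leq r$ we
have
$$
\sum_{j_{l-1}<i\leq j_l}x_i=(j_l-j_{l-1})s>0 .
$$
So there is $i_l$ with $j_{l-1}<i_l\leq j_l$ such that $e_{i_l}$ is not
active. Replace $e_{i_l}$ by $w_{j_l}$ for $l=2,\dots,r$. This change is
unitriangular, so we obtain another basis of $N$. Up to the sign of $v$,
it contains every active vector except $w_{j_1}$.

If $x_i>0$ for some $i\leq j_1$, we also replace $e_i$ by $w_{j_1}$, and
the cone is smooth. Otherwise $e_1,\dots,e_{j_1}$ are active and
$s=p/t_{j_1}\in(0,1]$, so neither $v$ nor $-v$ is active. The active
vectors are then the generators of $\sigma_{j_1}$, together with basis
vectors different from $e_1,\dots,e_{j_1},v$. The claim is proved.

\medskip

Every vector of $V$ is active somewhere. For $v$ and the $e_i$, use the
face $s=0$. For $-v$, take $s=2$ and let $x_1$ be the only non-zero
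$x_i$. For $w_j$, take $s=p/t_j$ and let $x_{j+1}$ be the only non-zero
$x_i$. These points lie in $P$ by (\ref{room}), and the last one shows
that $\sigma_j$ belongs to the normal fan.

By the claim, this fan is therefore simplicial, and its rays are
generated by the elements of $V$. So $X$ is $\Q$-factorial and
$\rho(X)=|V|-n=|J|+2$. As $P$ is the polytope of $-K_X$, the variety $X$
is Fano.

Next we compute discrepancies. Let $\psi$ be the function which is linear
on each cone and equal to $1$ on $V$. The divisor given by a primitive
vector $z\in N\setminus V$ has discrepancy $\psi(z)-1$. If $z$ is an
integral combination of the generators of its cone, then $\psi(z)\geq 2$.
Otherwise,\footnote{The cone $\sigma_1$ occurs only for $p=1$, and it is
smooth.} by the claim, $z$ has a component
$$
\alpha_1e_1+\dots+\alpha_je_j+\beta w_j\in\sigma_j\qquad (j\geq 2)
$$
with $\beta\notin\Z$. Since this is a lattice point, $t_j\beta$ and all
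$\alpha_i+\beta$ are integers. Write the fractional part of $\beta$ as
$l/t_j$, where $1\leq l\leq t_j-1$. Then
$$
\psi(z)\geq \frac{l}{t_j}+j\Bigl(1-\frac{l}{t_j}\Bigr)
=1+\frac{(j-1)(t_j-l)}{t_j}\geq 2-\frac{p}{t_j}>1 .
$$
The value $2-p/t_j$ is attained by $z=w_j+v$. In particular the relative
canonical divisor of a toric resolution is effective, so divisors
exceptional over that resolution have discrepancy at least $1$ over $X$.
This gives the stated value of $\discrep(X)$.

No $w_j$ is active on the facet $s=0$. The maximal cones containing $v$
are thus spanned by $v$ and all but one of the $e_i$. Hence $X$ is smooth
along $E$ and $E\simeq\PP^{n-1}$. The relation $e_1+\dots+e_n-dv=0$ shows
that $E$ has degree $-d$ on a line of $E$.

Finally, let $p=2$ and let $n-d$ be even. Let $u$ be the linear form
equal to $1$ on $e_1,\dots,e_{n-1},v$. It has the value $d-n+1$ on $e_n$
and the value $-1$ on $-v$ and on each $w_j$. All these values are odd.
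Adding $\operatorname{div}(\chi^u)$ to the sum of the invariant prime
divisors, we get an anti-canonical divisor with even coefficients.
\end{proof}

To deduce part 1 of the theorem, take $p=2$ and
$b:=\lfloor 2/(1-a)\rfloor\geq 2$. Let $J$ be the (possibly empty) set of
integers $j$ with $b\leq j\leq (n+d-1)/2$. Then
$\discrep(X)\geq 1-2/(b+1)>a$, and
$$
\rho(X)\geq \Bigl\lfloor\frac{n+d-1}{2}\Bigr\rfloor-b+3
\geq\frac{n+d}{2}+2-b\geq\frac{n+d}{2}-\frac{2a}{1-a}.
$$

In the rest of this section, $X$ and $D$ are as in part 2 of the theorem.

\begin{prop}\label{rankone}
If $\dim N_1(D,X)=1$, then $\rho(X)\leq 3$.
\end{prop}

\begin{proof}
Assume $\rho(X)\geq 3$. The Mori cone of $X$ is polyhedral, so it has an
extremal ray $R$ with $D\cdot R>0$. Let $\varphi:X\to Z$ be its
contraction and put $D':=\varphi(D)$.

\medskip

{\sc Claim.} {\it The map $\varphi$ is finite on $D$ and satisfies the
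assumptions of Lemma \ref{div}. Moreover $W\subset D'$, and $Z$ is Fano.}

\medskip

{\it Proof:} If $\varphi$ contracts a curve of $D$, it contracts all of
them, so $D'$ is a point. By $(*)$ this is the only point with a fiber of
positive dimension. As $\rho(X)>1$, the map $\varphi$ is then birational
with exceptional divisor $D$. This gives $D\cdot R<0$, a contradiction.

So $\varphi_{|D}$ is finite, and the fibers of $\varphi$ have dimension
at most $1$. If $\varphi$ were of fiber type, we would have $D'=Z$, hence
$\rho(Z)=1$ and $\rho(X)=2$. Thus $\varphi$ is birational, Lemmas
\ref{noflip} and \ref{div} apply, $F\neq D$, and $W\subset D'$ by $(*)$.

We have $\varphi^*(-K_Z)=-K_X+F$. This divisor is positive on every curve
not contained in $F$, in particular on some curve of $D$. Since
$\dim N_1(D',Z)=1$, the divisor $-K_Z$ is positive on all curves of $D'$,
and so on all curves of $W$. Hence $\varphi^*(-K_Z)$ is positive on every
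curve not contracted by $\varphi$. The Mori cone of $Z$ is generated by
the images of finitely many such curves, so $-K_Z$ is ample. The claim is
proved.

\medskip

Suppose now $\rho(X)\geq 4$. By the claim and Lemma \ref{div}, the pair
$(Z,D')$ satisfies the same assumptions as $(X,D)$, and $\rho(Z)\geq 3$.
Applying the claim again, we get a divisorial contraction $\mu:Z\to Z'$
which is finite on $D'$ and has fibers of dimension at most $1$. Its
exceptional divisor $G$ meets $D'$ and differs from $D'$. So $G$ is
positive on some curve of $D'$, hence on all of them. As $W\subset D'$
and $\dim W=n-2\geq 1$, the set $W\cap G$ is non-empty, of dimension at
least $n-3$. The same holds for $\mu(W\cap G)$.

By Lemma \ref{gor}, there is a point $w\in W\cap G$ with
$\mu(w)\notin\mu(\varphi(\Sigma))$. Let $C$ be an irreducible curve
through $w$ contracted by $\mu$. It is not contained in $W$, because
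$\mu$ is finite on $D'$. Its strict transform $\tilde C\subset X$ meets
$F$, so Lemma \ref{div} gives
$$
0<-K_X\cdot\tilde C=-K_Z\cdot C-F\cdot\tilde C<1 .
$$
But $\tilde C$ does not meet $\Sigma$, so $-K_X\cdot\tilde C$ is an
integer. This is a contradiction.
\end{proof}

\begin{prop}\label{index}
If $-K_X\sim_{\Q}qA$ with $A$ an integral Weil divisor and $q>1$, then
$\delta(D)\leq 1$.
\end{prop}

\begin{proof}
Suppose $\delta(D)\geq 2$. For a small rational $\varepsilon>0$, choose a
klt boundary $\Delta$ in the ample $\Q$-linear class $-K_X-\varepsilon D$.
Run the $(K_X+\Delta)$-minimal model program with scaling of a multiple
of $-K_X$:
$$
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k .
$$
Since $K_X+\Delta\sim_{\Q}-\varepsilon D$, it ends with a Mori fiber
space \cite[Corollaries 1.3.3 and 1.4.2]{BCHM}. Let
$\varphi_i:X_i\to Z_i$ be the contractions, $R_i$ their rays, and $D_i$
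the transforms of $D$. We have $D_i\cdot R_i>0$, so $D$ is never
contracted. Moreover $D_{i+1}$ contains the flipped locus, or the image
of the contracted divisor. By induction, $X_i\dashrightarrow X$ is an
open immersion on $U_i:=X_i\setminus D_i$.

\medskip

{\sc Claim.} {\it For some $i$, the map $\varphi_i$ is birational and
finite on $D_i$.}

\medskip

{\it Proof:} Suppose that $N^1(X_i)$ contains a $2$-dimensional space
$L_i$ of classes which are numerically trivial on $D_i$. This holds for
$i=0$. A class of $L_i$ vanishing on $R_i$ comes from a class on $Z_i$
which is numerically trivial on $\varphi_i(D_i)$. There is a non-zero
such class, so $\varphi_i(D_i)\neq Z_i$, and $\varphi_i$ is birational by
$(*)$. If $\varphi_i$ contracts a curve of $D_i$, the whole of $L_i$
comes from $Z_i$ and pulls back to a space $L_{i+1}$ with the same
property. As $\varphi_k$ is of fiber type, this process must stop, which
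proves the claim.

\medskip

Fix such an $i$. The fibers of $\varphi_i$ have dimension at most $1$,
and each contracted curve meets $U_i$. Lemma \ref{noflip} need not apply
to $X_i$, since earlier divisorial contractions may have created
discrepancies smaller than $1$. We therefore restore the contracted
divisors.

The variety $X$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}. By
\cite[Proposition 1.11]{HK}, the map $X\dashrightarrow X_i$ factors as a
small $\Q$-factorial modification $X\dashrightarrow\hat X$ followed by a
morphism $g:\hat X\to X_i$. The Mori cone of $\hat X$ is generated by the
classes of finitely many curves. Since $X_i$ is $\Q$-factorial, $\Exc(g)$
is a union of divisors. These are transforms of divisors on $X$, so their
images avoid $U_i$. Thus $g$ is an isomorphism over $U_i$.

Take a common resolution $\alpha:Y\to X$, $\beta:Y\to\hat X$ and write
$$
\beta^*(-K_{\hat X})=\alpha^*(-K_X)+B .
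$$
The divisor $B$ is $\beta$-exceptional and $-B$ is $\beta$-nef, so
$B\geq 0$ by the negativity lemma \cite[Lemma 3.39]{KM}. As this holds
for every $Y$, we get $\discrep(\hat X)=1$. Moreover $B$ is zero over
$U_i$, so $-K_{\hat X}$ is positive on every irreducible curve meeting
$g^{-1}(U_i)$.

Let $H$ be an ample divisor on $X_i$. The face of the Mori cone of
$\hat X$ contracted by $\varphi_i\circ g$ has an extremal ray $R$ with
$g^*H\cdot R>0$. Every irreducible curve with class in $R$ maps onto a
curve contracted by $\varphi_i$, so it meets $g^{-1}(U_i)$. Hence $R$ is
$K_{\hat X}$-negative. Its contraction is birational, because
$\varphi_i\circ g$ factors through it. Its fibers map finitely to fibers
of $\varphi_i$, so they have dimension at most $1$.

By Lemmas \ref{noflip} and \ref{div}, the smooth locus of $\hat X$
contains a curve $f$ with $-K_{\hat X}\cdot f=1$. If $\hat A$ is the
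transform of $A$, then $\hat A\cdot f$ is an integer and
$q(\hat A\cdot f)=1$. This is impossible for $q>1$.
\end{proof}

\section{Comments on the bound of the Lefschetz defect}

Take $p=1$ and $J$ as large as possible in Proposition \ref{example}. We
obtain $\discrep(X)=1/2$ and
$$
\rho(X)=\Bigl\lfloor\frac{n+d}{2}\Bigr\rfloor+2 .
$$
For $n=3$ this is a Fano threefold with $\rho(X)=4$ containing $\PP^2$,
whose only singularity is a point of type $\frac12(1,1,1)$. For $d=n-1$
we have $\delta(E)=n$. Hence the bound $8$ fails for $\Q$-factorial
terminal Fano varieties in every dimension $n\geq 9$.

For invariant divisors on toric varieties, the value $\discrep(X)=1$ is
the exact threshold without any assumption on the Picard number of $D$.
The following bound is due to Casagrande \cite{C1} in the smooth case.
See \cite{Ni} for the Gorenstein case and for the method of adding
vertices.

\begin{prop}
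Let $X$ be a $\Q$-factorial toric Fano variety of dimension $n\geq 3$
with $\discrep(X)=1$. Then $\delta(D)\leq 3$ for every invariant prime
divisor $D$.
\end{prop}

\begin{proof}
Let $V$ be the set of primitive generators of the rays. Let $\psi$ be the
function which is linear on each cone and equal to $1$ on $V$. It is
strictly convex with respect to the fan. By assumption, a lattice point
with $\psi<2$ lies in $V\cup\{0\}$. For $x,y\in V$ we have $\psi(x+y)<2$
exactly when no cone contains both $x$ and $y$. As the cones are
simplicial, this is the case whenever $x+y$ is also the sum of a
different pair of elements of $V$.

Let $v\in V$ correspond to $D$, and let $T$ be the set of $w\in V$ lying
in no cone with $v$. The restriction $N^1(X)\to N^1(D)$ is surjective, so
counting rays gives $\delta(D)=|T|$. Put
$$
S:=\{v+w\ :\ w\in T,\ w\neq -v\}\subset V\setminus\R v .
$$
Take distinct elements $z=v+w$ and $z'=v+w'$ of $S$. The vector
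$y:=w+z'=w'+z$ is the sum of two different pairs, so $y\in V\cup\{0\}$.
If $y\in V$, the equality $v+y=z+z'$ shows in the same way that $y\in T$.
In all cases
$$
z+z'\in S\cup\{0,v\}.
$$

Choose a linear form $\lambda$ which vanishes on $v$ and on no element of
$S$. Suppose that $\lambda$ is positive on two elements of $S$. We may
choose them so that one maximizes $\lambda$ on $S$. Their sum is then an
element of $S$ with a larger value, which is absurd. The same applies to
$-\lambda$. Hence $|S|\leq 2$ and $|T|\leq 3$.
\end{proof}

Two questions remain. We do not know whether the Lefschetz defect is
bounded for all $\Q$-factorial Fano varieties with $\discrep(X)=1$. Also,
the Gorenstein index of our examples grows with the Picard number, and we
do not know whether the defect of a $\Q$-factorial terminal Fano variety
can be bounded in terms of that index alone.

\begin{thebibliography}{BCHM}

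\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan,
{\it Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010).

\bibitem[BCW]{BCW} L. Bonavero, F. Campana and J. Wi\'sniewski,
{\it Vari\'et\'es complexes dont l'\'eclat\'ee en un point est de Fano},
C. R. Math. Acad. Sci. Paris 334 (2002).

\bibitem[C1]{C1} C. Casagrande,
{\it Toric Fano varieties and birational morphisms},
Int. Math. Res. Not. (2003).

\bibitem[C2]{C2} C. Casagrande,
{\it On the Picard number of divisors in Fano manifolds},
Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem[C3]{C3} C. Casagrande,
{\it On the geometry of Fano varieties with Lefschetz defect 2},
arXiv:2608.26301.

\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck,
{\it Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[DN]{DN} G. Della Noce,
{\it On the Picard number of singular Fano varieties},
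Int. Math. Res. Not. (2014).

\bibitem[HK]{HK} Y. Hu and S. Keel,
{\it Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[Is]{Is} S. Ishii,
{\it Quasi-Gorenstein Fano 3-folds with isolated non-rational loci},
Compositio Math. 77 (1991).

\bibitem[Ka]{Ka} Y. Kawamata,
{\it The minimal discrepancy of a 3-fold terminal singularity},
appendix to V. V. Shokurov, {\it 3-fold log flips},
Russian Acad. Sci. Izv. Math. 40 (1993).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori,
{\it Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[Mo]{Mo} P. Montero,
{\it On singular Fano varieties with a divisor of Picard number one},
Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

\bibitem[Ni]{Ni} B. Nill,
{\it Gorenstein toric Fano varieties}, Manuscripta Math. 116 (2005).

\bibitem[Sh]{Sh} V. V. Shokurov,
{\it A nonvanishing theorem},
Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985).

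\bibitem[Ts]{Ts} T. Tsukioka,
{\it Classification of Fano manifolds containing a negative divisor
isomorphic to projective space}, Geom. Dedicata 123 (2006).

\end{thebibliography}

\end{document}
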